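\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\title{The open-arc Calder\'on formula at high frequency: uniform spectral bounds characterize the straight arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lintner and Bruno reduced the Dirichlet and Neumann problems of scattering by a smooth open arc to second-kind equations for the composition $N_\omega S_\omega$ of weighted hypersingular and single-layer operators. They observed numerically that its spectrum stays away from zero and infinity as the wavenumber $k$ grows. We prove that an arc has this property for all admissible weights \emph{if and only if it is a straight segment}. On every other arc a generic weight produces eigenvalues smaller than $k^{-\delta}$ along a sequence $k\to\infty$, where $\delta>0$ is an absolute constant. The same happens for a generic arc if the weight is fixed in advance. The observed property therefore fails even for some strictly convex arcs that are arbitrarily close to a segment and carry the standard weight. The argument combines 1)~two frequency-uniform inequalities, in different weighted norms, for the segment; 2)~bounds for a regularized determinant at complex frequencies; and 3)~the asymptotics of its second variation under two weak gratings that couple whispering-gallery waves.
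\end{abstract}

\section{Introduction}

The cost of an iterative solver for a diffraction problem is closely tied to the spectrum of the underlying integral operator. For thin open scatterers the classical integral equations are of the first kind and their solutions are singular at the edges. Lintner and Bruno~\cite{LB,BL} overcame both difficulties in two dimensions. They built the edge singularity into a weight $\omega$ and proved that the composition $N_\omega S_\omega$ of the weighted operators is a compact perturbation of an explicit invertible operator. Their theorem concerns a fixed wavenumber $k$. Much of the interest of the method, however, comes from a numerical finding reported in the same papers: the spectrum of $N_\omega S_\omega$ appears to remain bounded away from zero and infinity as $k\to\infty$.

Here we determine the arcs for which this holds whatever the admissible weight. They are exactly the straight segments. As soon as the curvature is nonzero at one point, eigenvalues of size $k^{-\delta}$ can be created by a change of size $k^{-n}$, with $n$ arbitrary, either in the weight or in the shape of the arc. It follows that failure of the uniform bound is the generic situation, and that it does not require a resonant cavity.

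The fixed-frequency theory has been developed in several directions since~\cite{LB}. These include a pseudodifferential calculus and square-root preconditioners on arcs~\cite{Av,AA}, and a version for elastic waves~\cite{XY}. Bounds explicit in $k$ are known for the separate first-kind operators on flat screens~\cite{CWH}, and for the single-layer operator on very general scatterers~\cite{CWS}. They do not control the weighted composition, for which we know of no earlier frequency-uniform spectral bound on any arc. In the opposite direction, near-zero Helmholtz eigenvalues have been associated with trapping: they are constructed from quasimodes in~\cite{GMS}, for the standard variational formulation, and their effect on integral-equation solvers is studied in~\cite{MGSS}.

The eigenvalues found here have a different origin, which can be described informally as follows. Near grazing directions the layer operators of a curved arc are described by products of Airy functions, as is well known (see e.g.~\cite{Gal}). The zeros of these products correspond to whispering-gallery waves. For small negative $\lambda$ the equation $N_\omega S_\omega\varphi=\lambda\varphi$ \emph{amplifies} such a wave as it travels, so that two extremely weak reflectors suffice to sustain an eigenfunction. This kind of instability is familiar for Toeplitz matrices and non-selfadjoint semiclassical operators~\cite{TE,HS}. In our problem only real geometric perturbations are allowed, and the arc is arbitrary away from one point. We therefore argue by contradiction and move to complex frequencies, where the problem becomes local; this use of the maximum principle is in the spirit of~\cite{TZ}. Our treatment of the segment uses the Fourier coercivity argument found in~\cite{CWH} and Schwarzschild's coupling of two half-line problems~\cite{Sch}.

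The results have limits. For one prescribed curved arc with one prescribed weight we prove that the resolvent near zero is not polynomially bounded in $k$, but we do not decide whether eigenvalues approach zero. We do not study upper spectral bounds on curved arcs. Neither $\delta$ nor the frequency threshold is optimized, and there is no conflict with the computations in~\cite{BL}.

Section~\ref{s2} sets up the notation and states the main result, Theorem~\ref{main}. The segment is treated in Section~\ref{s3}. Section~\ref{s4} shows that a spectral gap forces a bound on the second variation of a determinant, and Section~\ref{s5} shows that curved arcs violate this bound. Theorem~\ref{main} is proved in Section~\ref{s6}. Three appendices contain supporting calculations.

\section{Preliminaries\label{s2}}

\subsection{Background}

After a dilation we may assume that the smooth simple arc $\Gamma$ has length $2$. We parametrize it by arclength,
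\[
\mathbf r(t)=\int_{-1}^t(\cos\vartheta,\sin\vartheta)\,dt',\qquad \vartheta\in C^\infty[-1,1],
\]
and write $\mathbf t=\mathbf r'$, $\mathbf n=(-\sin\vartheta,\cos\vartheta)$ and $\kappa=\vartheta'$. Simple arcs form an open set of functions $\vartheta$. With $G_k(\rho)=\frac i4H^1_0(k\rho)$ and $\rho=|\mathbf r(t)-\mathbf r(t')|$, the single-layer and hypersingular operators are
\begin{equation}\label{SN}
S\phi=\int_{-1}^1G_k(\rho)\phi(t')\,dt',\qquad
N\psi=\frac d{dt}S\psi'+k^2\!\int_{-1}^1G_k(\rho)\,\mathbf n(t)\cdot\mathbf n(t')\,\psi(t')\,dt',
\end{equation}
where $\psi(\pm1)=0$. The \emph{admissible weights} of~\cite{LB} are the functions
\[
\omega=e^{q}\sqrt{1-t^2},\qquad q\in C^\infty[-1,1]\ \text{real}.
\]
The choice made there is $\sqrt{1-\hat t^{\,2}}$ for an arbitrary smooth parameter $\hat t=\hat t(t)\in[-1,1]$, which is of this form. The operator under study is
\[
A=A(k;\vartheta,q)=N_\omega S_\omega=N\omega S\omega^{-1}=\tilde Ne^q\tilde Se^{-q},
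\]
where $\tilde S$ and $\tilde N$ are the weighted operators for $q=0$.

Functions of $t$ are identified with even periodic functions of $\theta$ through $t=\cos\theta$. We write $H^s_e$ for the corresponding periodic Sobolev spaces, which do not depend on the parametrization, and we choose the norm of $H^0_e$ so that the functions $e_n=\cos n\theta$ are orthonormal. A subscript $0$ on an operator refers to the straight arc at zero frequency. We use the following facts from~\cite[Sections 3 and 4]{LB}, valid for $s\ge0$.
\begin{itemize}
\item[(F1)] $\tilde S_0:H^s_e\to H^{s+1}_e$ and $\tilde N_0:H^{s+1}_e\to H^s_e$ are isomorphisms, and $\tilde S_0e_n=e_n/(2n)$ for $n\ge1$.
\item[(F2)] For $k>0$, $\tilde S-\tilde S_0:H^s_e\to H^{s+3}_e$ and $\tilde N-\tilde N_0:H^{s+1}_e\to H^{s+1}_e$ are bounded.
\item[(F3)] $\tilde J_0=\tilde N_0\tilde S_0$ satisfies $\tilde J_0e_0=-\frac{\ln2}4e_0$ and, for $n\geq1$,
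\[
\tilde J_0e_n=-\Big(\frac14+\frac1{4n}\Big)e_n-\frac1{2n}\sum_{0\le j<n,\ n-j\text{ even}}\Big(1-\frac{\delta_{0j}}2\Big)e_j .
\]
\end{itemize}

\begin{lemma}\label{basic}
Let $s\ge0$ and $k>0$.
\begin{itemize}
\item[(i)] Outside a compact subset of $\mathbb C\setminus\{0\}$ that depends only on $s$, the spectrum of $A$ in $H^s_e$ consists of eigenvalues.
\item[(ii)] There is $r_s>0$, depending only on $s$, such that any eigenfunction of $A$ in $H^0_e$ with eigenvalue $|\lambda|<r_s$ belongs to $H^s_e$.
\item[(iii)] There is an operator $J$ on $H^0_e$ such that $\|J+\frac12\|\le\frac14$ and $\tilde J_0-J$ is Hilbert--Schmidt.
\end{itemize}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{split}
A-\tilde J_0=(\tilde N-\tilde N_0)e^q\tilde Se^{-q}+\tilde N_0(e^q\tilde Se^{-q}-\tilde S_0).
\end{equation}
Since $\tilde S_0$ is a periodic pseudodifferential operator of order $-1$, its commutator with $e^q$ has order $-2$. Hence $A-\tilde J_0$ maps $H^s_e$ to $H^{s+1}_e$. The Fredholm alternative gives (i), the compact set being the spectrum of $\tilde J_0$. For small $\lambda$ the operator $\tilde J_0-\lambda$ is invertible on $H^0_e,H^1_e,\dots,H^{\lceil s\rceil}_e$, and (ii) follows by induction from $(\tilde J_0-\lambda)\varphi=(\tilde J_0-A)\varphi$.

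The adjoint Ces\`aro operator $(\mathcal Cf)_j=\sum_{l\ge j}f_l/(l+1)$ satisfies $\|I-\mathcal C\|=1$ on $\ell^2$~\cite{BHS}. Let $J$ act as $-\frac14(I+\mathcal C)$ separately on the even-numbered and the odd-numbered cosine coefficients. By (F3) the matrix of $\tilde J_0-J$ is triangular. The entries of its $n$-th column are $O(n^{-2})$, except for two that are $O(n^{-1})$. This gives (iii).
\end{proof}

\subsection{The spectrum at high frequency}

We say that $(\vartheta,q)$ has \emph{uniform spectral bounds} if the spectrum of $A$ in $H^s_e$ lies in a fixed compact subset of $\mathbb C\setminus\{0\}$ for all large real $k$. A set is \emph{residual} if it contains a countable intersection of dense open sets in the $C^\infty$ topology; such a set is dense.

\begin{theorem}\label{main}
Let $s\geq0$. A smooth open arc has uniform spectral bounds for every admissible weight if and only if it is a straight segment. More precisely, there is an absolute constant $\delta>0$ for which the property
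\begin{equation}\label{bad}
A\text{ has an eigenvalue with }|\lambda|<k^{-\delta}\text{ for an unbounded set of }k>0
\end{equation}
occurs as follows.
\begin{itemize}
\item[(i)] On every arc other than a segment, \eqref{bad} holds for a residual set of $q$. It also holds for the weight $\sqrt{1-\hat t^{\,2}}$ for a residual set of parameters $\hat t$.
\item[(ii)] For every $q$, and in particular for $q=0$, \eqref{bad} holds for a residual set of arcs.
\end{itemize}
In addition, for every arc other than a segment, every $q$ and every $n$,
\begin{equation}\label{pseudo}
\sup_{|\lambda|<k^{-\delta}}\|(A-\lambda)^{-1}\|_{H^0_e\to H^0_e}\ge k^n\quad\text{for an unbounded set of }k>0,
\end{equation}
the norm being infinite on the spectrum.
\end{theorem}

One convention is essential below. \emph{The letter $C$ in an exponent always denotes an absolute constant.} Multiplicative constants, including those implied by $O$ and $\lesssim$, may depend on $\vartheta$, $q$, $\delta$ and on any integer indices present, but never on the frequency.

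\section{Straight arc at high frequency\label{s3}}

In this section $\Gamma$ is the interval $I=(-1,1)$ and $\omega$ is extended by zero to $\mathbb R$. We set
\[
d(x)=\operatorname{dist}(x,\{-1,1\})\quad(x\in\mathbb R),\qquad \|f\|_\alpha=\|d^\alpha f\|_{L^2(I)} .
\]
The norm $\|\cdot\|_{-1/4}$ is equivalent to that of $H^0_e$. We estimate $A$ and its inverse in two different norms.

\begin{theorem}\label{flat}
For every admissible weight there is $k_0$ such that, for $k\ge k_0$ and $\varphi\in H^0_e$,
\[
\|A\varphi\|_{-1/4}\lesssim\|\varphi\|_{-1/4}\qquad\text{and}\qquad\|\varphi\|_{1/4}\lesssim\|A\varphi\|_{1/4}.
\]
\end{theorem}

\subsection{Preliminary properties of the kernels}

On the line, $N$ is the finite-part integral operator with kernel $M_k(x-y)$, where $M_k(x)=\frac{ik}{4|x|}H^1_1(k|x|)$ and $M_0(x)=1/(2\pi x^2)$. The behavior of the Hankel functions at zero and infinity gives
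\begin{equation}\label{ker}
|G_k(|x|)|\lesssim(k|x|)^{-1/2},\qquad |M_k(x)-M_0(x)|\lesssim k^{2-\gamma}|x|^{-\gamma}\quad(0<\gamma\le\tfrac32).
\end{equation}
For $x\in I$ and $y\in\mathbb R$ we also have
\begin{equation}\label{om}
|\omega(x)-\omega(y)|\lesssim\frac{|x-y|}{(d(x)+|x-y|)^{1/2}}\lesssim|x-y|^{5/8}\min\big(d(x)^{-1/8},d(y)^{-1/8}\big).
\end{equation}

\begin{lemma}\label{SW}
(i) If $\alpha,\beta<\frac12$, $0<\gamma<1$ and $\alpha+\beta+\gamma=1$, the kernel $d(x)^{-\alpha}d(y)^{-\beta}|x-y|^{-\gamma}$ on $I\times\mathbb R$ defines a bounded operator between the $L^2$ spaces.

(ii) If $\alpha,\beta>-\frac12$, the kernel $x^\alpha y^\beta(x+y)^{-1-\alpha-\beta}$ is bounded on $L^2(0,\infty)$.
\end{lemma}
\begin{proof}
Where $x,y>-\frac12$, or $x,y<\frac12$, the function $d$ is comparable to the distance to a single point, and (i) is the Stein--Weiss inequality~\cite{SW}. On the remaining set $|x-y|\geq1$ and the kernel is square integrable, because $\beta+\gamma>\frac12$. Part (ii) is Schur's test with the function $x^{-1/2}$.
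\end{proof}

By density it suffices to prove Theorem~\ref{flat} for $\varphi\in C^\infty[-1,1]$. For the rest of this section we put
\[
\phi=\varphi/\omega,\qquad u(x)=\int_IG_k(|x-z|)\phi(z)\,dz\quad(x\in\mathbb R),\qquad\psi=\omega u,\qquad g=N\psi=A\varphi .
\]
By (F1) and (F2), $u$ is smooth on $[-1,1]$. On the whole line $S$ and $N$ are the Fourier multipliers $\frac12(\xi^2-k^2)^{-1/2}$ and $-\frac12(\xi^2-k^2)^{1/2}$, where the root is nonnegative or negative imaginary. Letting $\im k\downarrow0$ we therefore obtain
\begin{equation}\label{line}
\mathrm{f.p.}\!\int_{\mathbb R}M_k(x-y)u(y)\,dy=-\tfrac14\phi(x),\qquad x\in I.
\end{equation}

\subsection{Boundedness of $A$}

\begin{lemma}\label{upper}
For $k\geq1$, $\|g\|_{-1/4}\lesssim\|\phi\|_{1/4}$.
\end{lemma}
\begin{proof}
By \eqref{line}, $g=-\varphi/4+E_1+E_2+u\,N_0\omega$, where
\begin{align*}
E_1(x)&=\int_{\mathbb R}(M_k-M_0)(x-y)\,(\omega(y)-\omega(x))\,u(y)\,dy,\\
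E_2(x)&=\int_{\mathbb R}M_0(x-y)\,(\omega(y)-\omega(x))\,(u(y)-u(x))\,dy .
\end{align*}
Lemma~\ref{SW}(i) with $(\alpha,\beta,\gamma)=(\frac14,\frac14,\frac12)$ and \eqref{ker} give
\[
\|d^{-1/4}u\|_{L^2(\mathbb R)}\lesssim k^{-1/2}\|\phi\|_{1/4}.
\]
This bounds the term $u\,N_0\omega$, since $N_0\omega=\tilde N_0e^q$ is bounded on $I$. The kernel of $E_1$ is $O(k^{1/2}|x-y|^{-7/8}d(x)^{-1/8})$. The exponents $(\frac38,-\frac14,\frac78)$ thus give $\|E_1\|_{-1/4}\lesssim k^{1/2}\|d^{-1/4}u\|_{L^2(\mathbb R)}$, as required.

The function $v\mapsto H^1_0(e^v)$ has derivative $O(1+e^{v/2})$ and is $O(e^{-v/2})$ for $v\geq0$. It is therefore uniformly H\"older continuous of order $\frac12$ on intervals of length one. Consequently
\[
\big|G_k(|y-z|)-G_k(|x-z|)\big|\lesssim\Lambda+\Lambda^{1/2},\qquad\Lambda=\Big|\ln\frac{|y-z|}{|x-z|}\Big|,
\]
uniformly in $k$. The integral $\int_{\mathbb R}|x-y|^{-11/8}(\Lambda+\Lambda^{1/2})\,dy$ converges, and by scaling it is a constant times $|x-z|^{-3/8}$. Hence
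\[
|E_2(x)|\lesssim d(x)^{-1/8}\int_I|x-z|^{-3/8}|\phi(z)|\,dz,
\]
and the exponents $(\frac38,\frac14,\frac38)$ complete the proof.
\end{proof}

\subsection{Boundedness of the inverse}

We first recover $u|_I$ from $g$.

\begin{lemma}\label{neu}
For $k\geq1$, $k^{1/2}\|u\|_{1/4}+\|u\|_{-1/4}\lesssim\|g\|_{1/4}$.
\end{lemma}
\begin{proof}
We must bound $k^{1/2}\|\psi\|_{-1/4}$ and $\|\psi\|_{-3/4}$. The multiplier of $N$ takes its values in a quadrant, so
\[
\int|\xi^2-k^2|^{1/2}|\hat\psi|^2d\xi\lesssim\Big|\int_Ig\bar\psi\Big|\le\|g\|_{1/4}\|\psi\|_{-1/4}.
\]
Split $\hat\psi$ according to the sign of $\xi$. For $\pm\xi\ge0$ we have $|\xi^2-k^2|\ge k|\xi\mp k|$. The fractional Hardy inequality $\||x-x_0|^{-1/4}f\|_{L^2}\lesssim\||\xi-\xi_0|^{1/4}\hat f\|_{L^2}$ holds uniformly in $x_0$ and $\xi_0$. Applied to the two parts, it bounds $k^{1/2}\|\psi\|_{-1/4}^2$ by the left-hand side above. Thus
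\begin{equation}\label{n1}
k^{1/2}\|\psi\|_{-1/4}\lesssim\|g\|_{1/4}.
\end{equation}
This also controls $d^{-3/4}\psi$ on the set $d\ge1/k$.

Near the edges we use the static estimate $\|f\|_{-3/4}\lesssim\|N_0f\|_{1/4}$ for $f\in\omega C^\infty[-1,1]$. Since $N_0[\sin n\theta]=-n\sin n\theta/(2\sin\theta)$, this is Hardy's inequality $\|f/\sin\theta\|_{L^2(0,\pi)}\lesssim\|\partial_\theta f\|_{L^2(0,\pi)}$. Take $f=\zeta\psi$ with $\zeta=(1+k(1+x))^{-1}$. As $\zeta(y)-\zeta(x)=k(x-y)\zeta(x)\zeta(y)$,
\[
N_0(\zeta\psi)=\zeta g-\zeta(N-N_0)\psi+\frac{k\zeta(x)}{2\pi}\,\mathrm{p.v.}\!\int_I\frac{\zeta(y)\psi(y)}{x-y}\,dy .
\]
In the norm $\|\cdot\|_{1/4}$ the last two terms are $O(k^{1/2}\|\psi\|_{-1/4})$. For the first of them use $\zeta\le(kd)^{-5/8}$, \eqref{ker} with $\gamma=\frac78$, and the exponents $(\frac38,-\frac14,\frac78)$. For the second use $\zeta\le(kd)^{-1/4}$ twice and the $L^2$ bound for the Hilbert transform. Since $\zeta\ge\frac12$ for $1+x\le1/k$, \eqref{n1} now controls $d^{-3/4}\psi$ there. The other edge is symmetric.
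\end{proof}

Next we estimate the part of \eqref{line} that comes from beyond the edges.

\begin{lemma}\label{ext}
Let $E(x)=\int_{|y|>1}M_k(x-y)u(y)\,dy$. For large $k$, $\|E\|_{3/4}\lesssim\|u\|_{-1/4}$.
\end{lemma}
\begin{proof}
Let $u_\pm(y)=u(\pm(1+y))$ for $y>0$. Schwarzschild's half-line formula~\cite{Sch} states that
\begin{equation}\label{schw}
u_-(y)=\frac1\pi\int_0^\infty\sqrt{\frac yx}\;\frac{e^{ik(x+y)}}{x+y}\,u(x-1)\,dx .
\end{equation}
To verify it, take $\im k>0$. Then $2\pi G_k(|x|)=\int_0^\infty e^{ik(|x|+2v)}(v(v+|x|))^{-1/2}dv$. Hence $u(x-1)$ is a superposition of the functions $(b-x)_+^{-1/2}e^{ik(b-x)}$ with $b>0$. For these, \eqref{schw} reduces to
\[
\int_0^b\frac{dx}{\sqrt{x(b-x)}\,(x+y)}=\frac{\pi}{\sqrt{y(b+y)}}.
\]
Real $k$ follows by dominated convergence.

By the definition of $u$, the functions $e^{-iky}u_\pm(y)$ extend holomorphically to the first quadrant. For fixed $k$ and $\varphi$ they are bounded there, and $O(|y|^{-1/2})$ at infinity. Thus $U_\pm(v)=e^{kv}u_\pm(iv)$ has finite norm $\mathcal N_\pm=\|v^{-1/4}U_\pm\|_{L^2(0,\infty)}$. Continue \eqref{schw} to $y=iv$, and move the part $x>2$ of the path to $x=2+iv'$. We obtain
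\[
|U_-(v)|\lesssim\int_0^2\sqrt{\frac vx}\,\frac{|u(x-1)|}{x+v}\,dx+\frac{\sqrt v}{2+v}\int_0^\infty e^{-2kv'}|U_+(v')|\,dv' .
\]
Lemma~\ref{SW}(ii) and the Cauchy--Schwarz inequality give $\mathcal N_-\lesssim\|u\|_{-1/4}+k^{-3/4}\mathcal N_+$. The same holds with the signs exchanged, so $\mathcal N_\pm\lesssim\|u\|_{-1/4}$ for large $k$.

The contribution of $y<-1$ to $E(x-1)$ is $\int_0^\infty M_k(x+y)u_-(y)\,dy$. In the first quadrant the continuation of $M_k$ is $O(|z|^{-2}+k^{1/2}|z|^{-3/2})$, and $k^{1/2}e^{-kv}\le v^{-1/2}$. Rotating the path to $y=iv$ therefore bounds this contribution by a constant times
\[
\int_0^\infty v^{-1/2}(x+v)^{-3/2}|U_-(v)|\,dv .
\]
Since $d(x-1)\le x$, Lemma~\ref{SW}(ii) with $(\alpha,\beta)=(\frac34,-\frac14)$ gives the claimed bound. The part $y>1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
The first inequality is Lemma~\ref{upper}. For the second, multiply \eqref{line} by $\omega$:
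\[
-\tfrac14\varphi=g+\omega E-\mathrm{p.v.}\!\int_IM_k(x-y)(\omega(y)-\omega(x))u(y)\,dy .
\]
We estimate the integral in $\|\cdot\|_{1/4}$. By \eqref{ker}, \eqref{om} and the exponents $(-\frac14,\frac38,\frac78)$, the part with $M_k-M_0$ is $O(k^{1/2}\|u\|_{1/4})$. In the part with $M_0$ write
\[
\omega(y)-\omega(x)=\omega'(x)(y-x)+O\big(|x-y|^{9/8}d(x)^{-5/8}\big).
\]
The linear term contributes $O(\|u\|_{-1/4})$, because $|\omega'|\lesssim d^{-1/2}$ and the Hilbert transform is bounded in $L^2(I,d^{-1/2}dx)$. So does the remainder, by the exponents $(\frac38,-\frac14,\frac78)$. Lemmas~\ref{neu} and~\ref{ext} now give $\|\varphi\|_{1/4}\lesssim\|g\|_{1/4}$.
\end{proof}

\section{General properties of $A$ at complex frequencies\label{s4}}

Fix any arc $\vartheta$ and any $q$. From now on $A$ acts in $H^0_e$, and $A_f$ stands for either of the two families
\begin{equation}\label{fam}
A(k;\vartheta,q+f)\quad\text{(change of weight)},\qquad A(k;\vartheta+f,q)\quad\text{(bending)}.
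\end{equation}
Small complex $f$ are allowed; in \eqref{SN}, $\rho^2$ and $\mathbf n(t)\cdot\mathbf n(t')$ are then defined by the bilinear scalar product.

\subsection{Polynomial bounds}

\begin{lemma}\label{poly}
Let $|k|$ be large, $0\le\arg k\le\pi/4$ and $\|f\|_{C^3}\le1/|k|$. Then $A_f-J$ is a Hilbert--Schmidt operator, holomorphic in $k$ and $f$, and $\|A_f-J\|_{HS}\le|k|^C$. If $f$ is real and $\im k>0$, then
\[
\|A_f^{-1}\|\le|k|^C(1+1/\im k)^2 .
\]
\end{lemma}
\begin{proof}
We absorb $f$ into $\vartheta$ or $q$. The quotient $\rho/|t-t'|$ is smooth, and is within $O(1/|k|)$ of a fixed positive function. In particular $\im(k\rho)$ is bounded below. Hence the kernel
\[
F(t,t')=G_k(\rho)+\tfrac1{2\pi}\ln|t-t'|
\]
of $S-S_0$ is $C^1$, and its derivatives of order at most two are bounded by $|k|^C(1+|\ln|t-t'||)$. By \eqref{SN} the same bound holds for the kernel of $N-N_0$. It also holds for the kernel of $e^qSe^{-q}-S_0$ and for its $t$-derivative. The function $\ln|\cos\theta-\cos\theta'|$ is square integrable, so the first assertions follow from \eqref{split} and (F1).

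Now let $f$ be real and $\im k>0$. We use the energy argument of Bamberger and Ha Duong~\cite{BH}. If $U$ is a single- or double-layer potential, Green's formula identifies the quadratic form of $S$ or $N$, up to sign and conjugation, with $\int_{\mathbb R^2\setminus\Gamma}(|\nabla U|^2-k^2|U|^2)$. This has modulus at least $\frac{\im k}{|k|}\int(|\nabla U|^2+|kU|^2)$. The trace theorems, whose constants are uniform in $f$, then give
\[
\|\phi\|_{\tilde H^{-1/2}}\lesssim\frac{|k|^3}{\im k}\|S\phi\|_{H^{1/2}},\qquad\|\psi\|_{\tilde H^{1/2}}\lesssim\frac{|k|^3}{\im k}\|N\psi\|_{H^{-1/2}}
\]
in the usual Sobolev spaces on $(-1,1)$. For smooth $\varphi$, (F1) and the kernel bounds give
\begin{align*}
\|\varphi\|_{H^0_e}&\lesssim\|\tilde S\varphi\|_{H^1_e}+|k|^C\big\|\varphi/\sqrt{1-t^2}\big\|_{\tilde H^{-1/2}},\\
\|\varphi\|_{H^1_e}&\lesssim\|\tilde N\varphi\|_{H^0_e}+|k|^C\big\|\varphi\sqrt{1-t^2}\big\|_{L^2}.
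\end{align*}
Moreover $H^1_e\subset W^{1,5/4}\subset H^{1/2}$ and $H^0_e\subset L^2$. Together these bounds yield $\|\varphi\|\le|k|^C(1+1/\im k)^2\|A_f\varphi\|$. Finally, $A_f$ has index zero because $J$ is invertible.
\end{proof}

\subsection{A regularized determinant}

For $|\lambda+\frac12|>\frac13$ define
\[
\Delta(\lambda)=\det\nolimits_2\big(I+(A_f-J)(J-\lambda)^{-1}\big).
\]
Recall that $\det_2(I+X)$ is holomorphic on the Hilbert--Schmidt class, vanishes exactly when $I+X$ is not invertible, and has modulus at most $\exp(\frac12\|X\|^2_{HS})$~\cite[Ch.~9]{Si}. Thus the zeros of $\Delta$ are the eigenvalues of $A_f$ in this region, $|\Delta|\le\exp(|k|^C)$, and $\Delta(\infty)=1$. When $A_f$ is invertible we expand at the origin:
\[
\ln\frac{\Delta(\lambda)}{\Delta(0)}=\sum_{m\ge1}c_m(k,f)\lambda^m .
\]

\begin{lemma}\label{landau}
In the range of Lemma~\ref{poly}, suppose $A_f$ has no eigenvalue in $|\lambda|<r$, where $r\le\frac1{20}$. Then $|c_m(k,f)|\le|k|^C(2/r)^m$.
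\end{lemma}
\begin{proof}
As a function of $z=(3\lambda+\frac32)^{-1}$, $\Delta$ is holomorphic in the unit disc and equals $1$ at the center. By Jensen's formula it has at most $|k|^C$ zeros $z_j$ in $|z|\le\frac78$. Dividing by their Blaschke product and applying the Borel--Carath\'eodory inequality, we get
\[
\partial_z\ln\Delta=\sum_j(z-z_j)^{-1}+O(|k|^C),\qquad|z|\le\tfrac34 .
\]
The disc $|\lambda|\le\frac1{20}$ is mapped into $|z|\le\frac34$. Hence $|\Delta'/\Delta|\le|k|^C/r$ on $|\lambda|=r/2$, and Cauchy's inequality applies.
\end{proof}

Let $0<\delta<\frac1{10}$, let $k_*$ be large and real, and let $h$ be a fixed positive multiple of $k_*^{-1/3}$. Put
\begin{equation}\label{par}
\eta=k_*^{-3\delta},\qquad k_1=k_*+i\eta/h .
\end{equation}
Given complex functions $f_1,f_2$ with $\|f_\ell\|_{C^j}\lesssim k_*^{j+1}$ for every $j$, set
\[
\mathcal H_m=\partial_{\epsilon_1}\partial_{\epsilon_2}\,c_m(k_1,\epsilon_1f_1+\epsilon_2f_2)\big|_{\epsilon=0}.
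\]
A spectral gap for real frequencies and real perturbations restricts the growth of $\mathcal H_m$.

\begin{lemma}\label{gap}
For each $n$ there is $L$, independent of $m$, with the following property. Suppose that $A_f$ has no eigenvalue in $|\lambda|<k_*^{-2\delta}$ whenever $k$ is real, $|k-k_*|\le k_*^{1/3}$, and $f$ is a real linear combination of $\re f_\ell$, $\im f_\ell$ $(\ell=1,2)$ with $\|f\|_{C^n}\le k^{-n}$. Then, for each $m\geq1$ and large $k_*$,
\[
|\mathcal H_m|\lesssim k_*^{L+2\delta m}.
\]
\end{lemma}
\begin{proof}
Let $f(\epsilon)$, $\epsilon\in\mathbb C^4$, be the general combination of the four real functions, and let $|\epsilon|$ be the maximum norm. Lemma~\ref{poly} applies for $|\epsilon|\le k_*^{-6}$, and $\im k_1\ge1$. By Cauchy's inequality and a Neumann series there is an absolute $C_1\ge6$ such that $\|A_{f(\epsilon)}^{-1}\|\le k_*^C$ for $k=k_1$ and $|\epsilon|\le k_*^{-C_1}$. On this polydisc Lemma~\ref{landau} gives
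\begin{equation}\label{crude}
|c_m(k_1,f(\epsilon))|\lesssim k_*^{Cm}.
\end{equation}

Let $L_0=C_1+2n+2$ and fix a real $\epsilon$ with $|\epsilon|\le k_*^{-L_0}$, so that the hypothesis applies to $f(\epsilon)$. Then $c_m$ is holomorphic in the half-disc $|k-k_*|<k_*^{1/3}$, $\im k>0$, and continuous on its closure. On the diameter, $|c_m|\lesssim k_*^{C+2\delta m}$. On the semicircle, Lemmas~\ref{poly} and~\ref{landau} give $\ln^+|c_m|\lesssim\ln k_*+\ln^+(1/\im k)$, which is integrable in the polar angle. Seen from $k_1$, harmonic measure on the semicircle has density $O(\eta)$ with respect to that angle. Since $\ln|c_m|$ is subharmonic and $\eta\ln k_*\to0$,
\begin{equation}\label{real}
|c_m(k_1,f(\epsilon))|\lesssim k_*^{C+2\delta m}\qquad(\epsilon\text{ real},\ |\epsilon|\le k_*^{-L_0}).
\end{equation}
By \eqref{crude}, on this real cube $c_m$ differs by $O(1)$ from its Taylor polynomial in $\epsilon$ of some degree depending only on $m$. All norms on polynomials of that degree are equivalent. Hence \eqref{real} bounds every second derivative at $\epsilon=0$ by a constant times $k_*^{2L_0+C+2\delta m}$, and $\mathcal H_m$ is a fixed linear combination of these derivatives.
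\end{proof}

\section{Curved arcs: creation of small eigenvalues\label{s5}}

\begin{theorem}\label{curved}
There is an absolute constant $\delta>0$ with the following property. Let $\kappa(t_0)\ne0$ for some $t_0\in(-1,1)$, let $q$ and $n$ be arbitrary, and let $A_f$ be either family in \eqref{fam}. For every sufficiently large $k_*$ there are a real $k$ and a real smooth $f$ with
\[
|k-k_*|\le k_*^{1/3},\qquad\|f\|_{C^n}\le k^{-n},
\]
such that $A_f$ has an eigenvalue with $|\lambda|<k^{-\delta}$. The support of $f$ can be taken in any prescribed neighborhood of $t_0$.
\end{theorem}

In view of Lemma~\ref{gap}, we look for $f_1,f_2$ for which $|\mathcal H_m|\gtrsim\eta^{-m}=k_*^{3\delta m}$.

\subsection{Local structure of the layer operators}

Reflecting $\Gamma$ if necessary, assume $\kappa_0=\kappa(t_0)>0$. We work at the frequency $k_1$ of \eqref{par}, with
\[
h=\Big(\frac2{k_*\kappa_0^2}\Big)^{1/3},\qquad K=hk_*=\frac{2}{(h\kappa_0)^2}.
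\]
Dilate the plane by $1/h$; this does not change $A$. Arclength becomes $x=(t-t_0)/h$ and the wavenumber becomes $\hat k=K+i\eta$. Let $S$ and $N$ now refer to the dilated arc, and let $D$ and $D'$ be its double-layer operator and the transpose. We take $\delta$ so small that
\[
h^{1/2}\eta^{-C}\le h^{1/4}
\]
for large $k_*$, for each of the finitely many absolute exponents $C$ that occur below.

Fix a smooth even cutoff $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. We define model operators $S_*,N_*,D_*,D'_*$ on $\mathbb R$ as follows. Write each kernel as the straight-line kernel at wavenumber $\hat k$ plus a correction, viewed as a function of the target point $t$ and of $\tau=x-y$. Multiply the correction by $\chi(\eta^2\tau)$, and evaluate it at
\[
t(x)=t_0+hx\,\chi(h^{1/2}x/8).
\]
Also put $\omega_*(x)=\omega(t(x))/\omega(t_0)$ and $A_*=N_*\omega_*S_*\omega_*^{-1}$. For $|\tau|\geq\eta^{-2}$ all true and model kernels are $O(h^\infty)$ with all derivatives, owing to the factor $e^{-\eta\rho}$. For $|x|\le8h^{-1/2}$ they therefore agree up to smooth $O(h^\infty)$ kernels.

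The models are governed by the entire functions
\[
w=\Bi+i\Ai,\qquad\sigma=\pi w\Ai,\qquad\nu=\pi w'\Ai',\qquad a=\sigma\nu .
\]

\begin{lemma}\label{airy}
We have $|a(\zeta-i\eta)|\gtrsim\eta$ for all real $\zeta$. The real zeros of $a$ are simple. The largest is the first zero $z_N$ of $\Ai'$, and the next is the first zero $z_D$ of $\Ai$. The numbers
\[
b_N=1/a'(z_N),\qquad b_D=1/a'(z_D)
\]
have positive imaginary parts. Moreover $\sigma(z_N)\ne0$, $\nu(z_D)\ne0$ and $\sigma'(z_N)=1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

Let $p(\xi)=1+\big||\xi|-K\big|$. For a product $M$ of powers of $h,\eta,K,p$ and $K+p$, let $\Sigma(M)$ be the class of symbols with
\[
|\partial_x^\alpha\partial_\xi^\beta u(x,\xi)|\lesssim M\,\eta^{-C_0(\alpha+\beta)}h^{\alpha/2}p^{-\beta}\qquad(\alpha,\beta\ge0),
\]
where $C_0$ is a sufficiently large absolute constant. The symbol $u$ defines the operator with kernel $\frac1{2\pi}\int e^{i(x-y)\xi}u(x,\xi)d\xi$. Since $p\ge1$ is $1$-Lipschitz, the metric $\eta^{-2C_0}(h\,dx^2+p^{-2}d\xi^2)$ and the weights $M$ are slowly varying and temperate, uniformly in $k_*$. The calculus of~\cite[Sections 18.4--18.6]{Ho} thus applies with the small parameter $h^{1/2}\eta^{-2C_0}/p$. Up to errors smaller by this factor, a composition has the product symbol and a transpose has the symbol $u(x,-\xi)$. Integration by parts in $\xi$ shows that the kernels are $O(h^\infty)$, with all derivatives, for $|x-y|\gtrsim h^{-1/2}$.

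\begin{definition}
An operator with symbol $u$ has \emph{type} $(\gamma,j)$ and \emph{profiles} $u^\pm$ if $u\in\Sigma(K^\gamma\eta^{-j-C}p^C)$ and
\begin{equation}\label{prof}
\big|(2K)^{-\gamma}u(x,\pm\xi)-u^\pm(\xi-K-i\eta)\big|\lesssim h^{1/2}\eta^{-j-C}p^C\qquad(\xi\ge0).
\end{equation}
If $u^+=u^-$ we speak of its profile.
\end{definition}

In a product of a bounded number of factors, types add and profiles multiply. The factors $\omega_*^{\pm1}$ have type $(0,0)$ and profile $1$. The derivative $\partial=\partial_x$ has type $(1,0)$ and profiles $\pm i/2$.

\begin{lemma}\label{symb}
The model operators have the following types and profiles:
\[
S_*:\ (-\tfrac12,0),\ \sigma;\qquad N_*:\ (\tfrac12,0),\ \nu;\qquad D_*,D'_*:\ (0,0),\ \sigma'/2 .
\]
The symbol $a_*$ of $A_*$ belongs to $\Sigma(\eta^{-C})$ and equals $-\frac14+O(\eta^{-C}p^{-1/2})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appB}.
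\end{proof}

Let $B=A^{-1}$ and $\chi_l(x)=\chi(h^{1/2}x/l)$ for $l=1,3$. In the next lemma it matters that each power of the inverse costs only one factor $\eta^{-1}$.

\begin{lemma}\label{param}
There is an operator $B_*$ whose powers $B_*^j$ have type $(0,j)$ and profile $a^{-j}$, with exponents $C$ independent of $j$. In the operator norm of $H^0_e$,
\[
B^j\chi_1=\chi_3B_*^j\chi_1+O(h^\infty).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{symb}, $|a_*|\ge\frac18$ once $p$ exceeds a fixed power of $\eta^{-1}$. For smaller $p$, $a_*$ is within $h^{1/4}$ of its profile $a$. Lemma~\ref{airy} thus gives $|a_*|\gtrsim\eta$ everywhere. After one increase of $C_0$ it follows that $1/a_*\in\Sigma(\eta^{-1})$.

The usual asymptotic Neumann series now gives an operator $B_*$ for which $A_*B_*-I$ is smoothing and $O(h^\infty)$. Its symbol lies in $1/a_*+\Sigma(h^{1/2}\eta^{-C})\subset\Sigma(\eta^{-1})$. The symbol of $B_*^j$ therefore lies in $a_*^{-j}+\Sigma(h^{1/2}\eta^{-j-C})$. Since $|a_*^{-j}-a^{-j}|\lesssim\eta^{-j-1}|a_*-a|$, this proves the first claim.

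The agreement of the true and model kernels and their off-diagonal decay give $A\chi_3B_*^j\chi_1=\chi_3B_*^{j-1}\chi_1+O(h^\infty)$. Apply $B$, whose norm is at most $k_*^C$ by Lemma~\ref{poly}, and use induction on $j$.
\end{proof}

\subsection{Interaction of two gratings}

Fix $\phi_1\in C_c^\infty(-1,1)$ with integral $1$, and a real nonzero $\phi_2\in C^\infty_c(1,2)$. Let $z_*$ be either $z_N+z_D$ or $2z_N$, and put
\[
Q=2K+z_*,\qquad g_1(x)=\phi_1(x)e^{-iQx},\qquad g_2(x)=\phi_2(-\eta x)^2e^{iQx}.
\]
For a meromorphic function $u$ let $P_z[u](\tau)=i\Res_{\zeta=z}e^{i(\zeta-z)\tau}u(\zeta)$. This is a polynomial in $\tau$, and it vanishes if $u$ is regular at $z$. Define the symmetric pairing
\[
\{u_1,u_2\}=\sum_{z_1+z_2=z_*}\iint\phi_1(x)\,\phi_2(\eta(\tau-x))^2e^{-2\eta\tau}P_{z_1}[u_1](\tau)\,P_{z_2}[u_2](\tau)\,d\tau\,dx ,
\]
where the sum is over ordered pairs with $z_1,z_2\in\{z_N,z_D\}$. If $u_\ell\sim d_\ell(\zeta-z_\ell)^{-\mu_\ell-1}$ with $\mu_\ell\ge0$, and $\mu=\mu_1+\mu_2$, then the pair $(z_1,z_2)$ contributes
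\begin{equation}\label{lead}
-\frac{d_1d_2\,i^\mu}{\mu_1!\,\mu_2!}\,I_\mu\,\eta^{-\mu-1}+O(\eta^{-\mu}),\qquad I_\mu=\int\phi_2(\tau)^2\tau^\mu e^{-2\tau}d\tau>0 .
\end{equation}

\begin{lemma}\label{two}
Let $U_1$ and $U_2$ be products of at most twenty factors, each equal to $S_*$, $N_*$, $D_*$, $D_*'$, $\omega_*^{\pm1}$, $\partial$ or a power of $B_*$. Let $U_\ell$ have type $(\gamma_\ell,j_\ell)$ and profiles $u_\ell^\pm$, and put $\gamma=\gamma_1+\gamma_2$, $j=j_1+j_2$. Then
\begin{equation}\label{tr1}
\tr(g_1U_1g_2U_2)=(2K)^\gamma\big(\{u_1^+,u_2^-\}+O(\eta^{4-j})\big).
\end{equation}
For any smooth $v_\ell$ supported in $\operatorname{supp}g_\ell$,
\begin{equation}\label{tr2}
|\tr(v_1U_1v_2U_2)|\lesssim K^\gamma\eta^{-j-C}\|v_1\|_\infty\|v_2\|_\infty .
\end{equation}
\end{lemma}
\begin{proof}
The two supports are disjoint and the kernels are smooth off the diagonal. The trace is therefore $\iint v_1(x)U_1(x,y)v_2(y)U_2(y,x)\,dx\,dy$. A fixed number of integrations by parts gives $|U_\ell(x,y)|\lesssim K^{\gamma_\ell}\eta^{-j_\ell-C}$ for $|x-y|\ge1$, which proves \eqref{tr2}.

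For \eqref{tr1}, divide by the powers of $2K$, and let $u_1$, $u_2$ be the symbols of $U_1$ and of the transpose of $U_2$. Near $\xi=K$ their profiles are $u_1^+$ and $u_2^-$. Parseval's formula in $\tau=x-y$ gives
\begin{equation}\label{pars}
\tr(g_1U_1g_2U_2)=\frac1{2\pi}\iint\phi_1(x)\,(\Phi*u_1)(x,\xi)\,(\Phi*u_2)(x,Q-\xi)\,d\xi\,dx ,
\end{equation}
where the convolutions are in $\xi$ and $\Phi(\xi)=(2\pi\eta)^{-1}e^{-ix\xi}\hat\phi_2(\xi/\eta)$. All moments of $\Phi$ vanish, because $\phi_2(\eta(\tau-x))$ vanishes near $\tau=0$. Also $\int|\xi|^\beta|\Phi|\,d\xi\lesssim\eta^\beta$ for all $\beta\geq0$.

Taylor's formula of a fixed order thus gives $|\Phi*u_\ell|\lesssim\eta^{-j_\ell-C}/p$. If $1\ll R\ll K$ and $|\xi-K|>R$, then $p(\xi)$ or $p(Q-\xi)$ exceeds $R$. By the Cauchy--Schwarz inequality this region contributes $O(\eta^{-j-C}R^{-1/2})$ to \eqref{pars}. That is $O(\eta^{4-j})$ when $R$ is a suitable absolute power of $\eta^{-1}$. In the remaining region put $\xi=K+\zeta$. By \eqref{prof} we may replace the two factors by
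\[
\big(\Phi*u_1^+(\cdot-i\eta)\big)(\zeta)\qquad\text{and}\qquad\big(\Phi*u_2^-(\cdot-i\eta)\big)(z_*-\zeta),
\]
at a cost of $O(h^{1/2}\eta^{-j-C})=O(\eta^{4-j})$.

On the whole line the shifted profiles are $O(\eta^{-j_\ell}(1+|\zeta|)^C)$. The profiles are holomorphic and of polynomial growth in a half-strip around $[0,\infty)$. By the vanishing of the moments, each convolution is therefore $O(\eta^\infty)$ at points of $[z_*/2,2R]$ that keep a fixed distance from $z_N$; note that $z_*/2>z_D$. The larger of $\zeta$ and $z_*-\zeta$ is at least $z_*/2$. Hence only small fixed neighborhoods of the pairs $(\zeta,z_*-\zeta)=(z_1,z_2)$ in the definition of $\{\cdot,\cdot\}$ contribute.

For the same reason, in each such neighborhood we may replace the profiles by their principal parts and then extend the integral to $\mathbb R$, with errors $O(\eta^\infty)$. For $\tau>0$, the inverse Fourier transform of the shifted principal part of $u$ at $z$ is $e^{iz\tau-\eta\tau}P_z[u](\tau)$. A second use of Parseval's formula gives \eqref{tr1}.
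\end{proof}

\subsection{The second variation of the determinant}

For a change of weight we choose
\[
z_*=z_N+z_D,\qquad f_\ell=g_\ell .
\]
For bending we choose $z_*=2z_N$. Writing $\kappa_h=h\kappa(t_0+hx)$ for the curvature of the dilated arc, we then put
\begin{equation}\label{bend}
X_\ell=\frac{(-1)^\ell\kappa_hg_\ell}{iQ},\qquad Y_\ell=\frac{X_\ell'}{\kappa_h},\qquad f_\ell=Y_\ell'+\kappa_hX_\ell .
\end{equation}
Thus $X_\ell=O(K^{-3/2})$ and $Y_\ell=g_\ell+O(K^{-1})$. In both cases $f_1$ and $f_2$ have disjoint supports. As functions of $t$ they satisfy $\|f_\ell\|_{C^j}\lesssim k_*^{j+1}$, and their supports shrink to $t_0$.

\begin{lemma}\label{hess}
For both families, and for each sufficiently large fixed $m$, we have $|\mathcal H_m|\gtrsim\eta^{-m}$ as $k_*\to\infty$.
\end{lemma}
\begin{proof}
Subscripts $1$, $2$ and $12$ on $A$ and on the layer operators denote derivatives in $\epsilon_1,\epsilon_2$ at zero. We have $\partial_{\epsilon_1}\ln\Delta=\tr[((A-\lambda)^{-1}-(J-\lambda)^{-1})A_1]$. Differentiating again and taking the coefficient of $\lambda^m$,
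\begin{equation}\label{H}
\mathcal H_m=\tr(B^{m+1}A_{12})-\sum_{j+j'=m}\tr\big(A_1B^{j+1}A_2B^{j'+1}\big)-\tr(J^{-m-1}A_{12}).
\end{equation}
Write $A=NT$ with $T=\omega S\omega^{-1}$. By the kernel bounds in the proof of Lemma~\ref{poly}, the first derivatives of $N_\omega$, $S_\omega$ and $A$ under bending, and of $A$ under a change of weight, have Hilbert--Schmidt norm at most $k_*^C$. The mixed derivatives $N_{12}$ and $T_{12}$ have smooth, compactly supported kernels with polynomially bounded derivatives; see the formulas below. Hence $A_{12}$ has trace norm at most $k_*^C$, and the last term of \eqref{H} is $O(k_*^C)$. This is $o(\eta^{-m})$ for large $m$.

By the decay of the kernels, $A_1$, $A_2$ and $A_{12}$ may be replaced by their models, cut off on both sides by $\chi_1$, with errors $O(h^\infty)$ in trace norm. Lemma~\ref{param} then allows us to replace $B$ by $B_*$, after which the cutoffs can be removed. We make these replacements and omit the stars. After expansion, each term contains a compactly supported smoothing factor $v_1Uv_2$. Its trace can therefore be rearranged cyclically into the form treated in Lemma~\ref{two}.

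\emph{Change of weight.} Here
\[
A_\ell=Ng_\ell T-NTg_\ell,\qquad A_{12}=-N(g_1Tg_2+g_2Tg_1).
\]
Every term has $\gamma=0$ and contains at most $m+2$ factors $B$. By \eqref{tr1},
\[
\mathcal H_m=2\sum_{j+j'=m}\Big(\{\sigma a^{-j},\nu a^{-j'-1}\}-\{a^{-j},a^{-j'}\}\Big)-2\{\sigma,\nu a^{-m-1}\}+o(\eta^{-m}).
\]
The last pairing vanishes since $\sigma$ is entire. By \eqref{lead}, $\{a^{-j},a^{-j'}\}=O(\eta^{1-m})$. In the first pairing the pair $(z_D,z_N)$ contributes $O(\eta^{2-m})$, because $\sigma(z_D)=\nu(z_N)=0$. At the pair $(z_N,z_D)$ the poles have orders $j$ and $j'+1$, with leading coefficients $\sigma(z_N)b_N^j$ and $\nu(z_D)b_D^{j'+1}$. Summing \eqref{lead} over $j\geq1$ by the binomial theorem,
\[
\mathcal H_m=-2\sigma(z_N)\nu(z_D)b_Nb_D\,\frac{\big(i(b_N+b_D)\big)^{m-1}}{(m-1)!}\,I_{m-1}\,\eta^{-m}+o(\eta^{-m}).
\]
The coefficient is nonzero by Lemma~\ref{airy}, since $\im(b_N+b_D)>0$.

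\emph{Bending.} Let $\mathcal L_\ell=\partial Y_\ell\partial+\hat k^2Y_\ell$ and
\[
\mathcal G=\begin{pmatrix}S&D\\D'&N\end{pmatrix},\qquad
\mathcal M_\ell=\begin{pmatrix}X_\ell\partial&Y_\ell\\-\mathcal L_\ell&\partial X_\ell\end{pmatrix},
\]
where all products are compositions of operators. Appendix~\ref{appC} shows that
\begin{equation}\label{shape}
\mathcal G_\ell=\mathcal M_\ell\mathcal G+\mathcal G\mathcal M_\ell^{\top},\qquad
\mathcal G_{12}=\mathcal M_1\mathcal G\mathcal M_2^{\top}+\mathcal M_2\mathcal G\mathcal M_1^{\top}.
\end{equation}
Each term in the first two parts of \eqref{H} thus contains one entry of $\mathcal M_1$ and one of $\mathcal M_2$. We count powers of $K$ by Lemma~\ref{symb}. The entry $\mathcal L_\ell$, which turns $N$ into $\mathcal L_\ell D$ or its transpose, brings a factor $K^{3/2}$. The entry $Y_\ell$ brings $K^{1/2}$, and the diagonal entries bring $K^{-1/2}$.

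By \eqref{tr2}, with an error $O(K^2\eta^{-m-C})$ we may keep only the terms containing both $\mathcal L_1$ and $\mathcal L_2$, and replace $Y_\ell$ by $g_\ell$ and $\hat k$ by $K$. These terms have the form $\tr(\mathcal L_1U_1\mathcal L_2U_2)$ with $\gamma_1=\gamma_2=-\frac12$. In each $\partial g_\ell\partial$ one derivative is adjacent to $U_1$ and the other to $U_2$. In \eqref{tr1} they produce the factor $(iK)(-iK)=K^2$. Therefore
\[
\tr(\mathcal L_1U_1\mathcal L_2U_2)=2K^3\big(\{u_1^+,u_2^-\}+O(\eta^{2-m})\big).
\]
In the terms coming from $A_{12}$ one of the $U_\ell$ is $S$, and the pairing vanishes. What remains is
\[
-\sum_{j+j'=m}\tr\Big((\mathcal L_1D+D'\mathcal L_1)\,TB^{j+1}\,(\mathcal L_2D+D'\mathcal L_2)\,TB^{j'+1}\Big).
\]
The only pair is now $(z_N,z_N)$, where the profile of $D$ and $D'$ equals $\frac12$. To leading order, the pairings of the four products thus add up to $\{\sigma a^{-j-1},\sigma a^{-j'-1}\}$. By \eqref{lead},
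\[
\mathcal H_m=2K^3\sigma(z_N)^2\,b_N^{m+2}\,\frac{(2i)^m}{m!}\,I_m\,\eta^{-m-1}(1+o(1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curved}]
The constant $\delta$ was chosen independently of $m$, $n$, $\vartheta$ and $q$. Suppose the conclusion fails along a sequence $k_*\to\infty$. Since $k_*^{-2\delta}<k^{-\delta}$, the hypothesis of Lemma~\ref{gap} holds along this sequence. With Lemma~\ref{hess} we obtain $k_*^{3\delta m}\lesssim k_*^{L+2\delta m}$ for each large $m$. This is false once $\delta m>L$.
\end{proof}

\section{Characterization of the straight arc: proof of Theorem~\ref{main}\label{s6}}

On a segment, apply the two inequalities of Theorem~\ref{flat} to an eigenfunction. They bound $|\lambda|$ above and below, uniformly for $k\ge k_0$. Lemma~\ref{basic}(i) accounts for the rest of the spectrum. Thus the segment has uniform spectral bounds for every weight. The converse follows from (i), which we prove next.

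Fix an arc that is not a segment. For a large integer $l$, let $\mathcal O_l$ be the set of $q$ such that, for some $k>l$, $A$ has an eigenvalue in $H^0_e$ with $|\lambda|<k^{-\delta}$. Such an eigenvalue is an isolated zero of $\Delta$, and $\Delta$ depends continuously on $(\vartheta,q)$. By Hurwitz's theorem $\mathcal O_l$ is open, and by Theorem~\ref{curved} it is dense. On the intersection of these sets, \eqref{bad} holds in $H^0_e$. By Lemma~\ref{basic}(ii) it then holds in $H^s_e$ as well.

The same argument applies to parameters $\hat t$. For density, choose $t_0$ with $\kappa(t_0)\ne0$ and $\hat t(t_0)\ne0$. For small $f$ supported near $t_0$, the weight $e^f\sqrt{1-\hat t^{\,2}}$ belongs to the nearby parameter $\operatorname{sign}(\hat t)\big(1-(1-\hat t^{\,2})e^{2f}\big)^{1/2}$. This proves (i). Part (ii) follows in the same way from the bending family, since the arcs that are not segments are dense.

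Finally, Lemma~\ref{poly} and Cauchy's inequality give $\|A_f-A\|\le k^C\|f\|_{C^3}$. For $n\geq3$ the eigenfunction $\varphi$ provided by Theorem~\ref{curved} therefore satisfies $\|(A-\lambda)\varphi\|\le k^{C-n}\|\varphi\|$. As $n$ is arbitrary, \eqref{pseudo} follows.\hfill$\square$

\appendix

\section{Proof of Lemma~\ref{airy}\label{appA}}

We use standard facts on Airy functions from~\cite[Ch.~9]{NIST}. Since $w(z)=2e^{i\pi/6}\Ai(e^{2\pi i/3}z)$, the product $ww'$ has no zeros in $\im z\le0$. The zeros of $\Ai\Ai'$ are negative, simple and interlaced, beginning with $z_N>z_D$. This gives the statements on the zeros and the nonvanishing of $\sigma(z_N)$ and $\nu(z_D)$. It also gives $|a(\zeta-i\eta)|\gtrsim\eta$ for bounded $\zeta$. As $\re z\to+\infty$ in a horizontal strip, $a\to-\frac14$.

For $\re z\to-\infty$ in the strip $|\im z|\le2$, let $\tilde w=\Bi-i\Ai$. Then $w/\tilde w=e^{i\phi}$ and $w'/\tilde w'=-e^{i\psi}$. Here $\phi$ and $\psi$ are holomorphic, real on the real axis, and equal to $\frac43(-z)^{3/2}+\frac\pi2+O(|z|^{-3/2})$. Using $\Ai=(w-\tilde w)/2i$,
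\[
a=-\tfrac{\pi^2}4\,w\tilde ww'\tilde w'\,(1-e^{i\phi})(1+e^{i\psi}),\qquad\pi^2w\tilde ww'\tilde w'\to1 .
\]
The derivatives of $\phi$ and $\psi$ are $-2(-z)^{1/2}+o(1)$. At $z=\zeta-i\eta$ both exponentials therefore have modulus at most $e^{-\eta}$, so both factors in parentheses have modulus $\gtrsim\eta$. Their sum tends to $2$, so one of them has modulus at least $\frac12$. This proves the lower bound.

The Wronskian relation $\pi(w'\Ai-w\Ai')=1$ gives $\sigma'(z_N)=1$. Together with Airy's equation it gives
\[
b_D=\frac{w(z_D)}{w'(z_D)},\qquad b_N=\frac1{z_N}\frac{w'(z_N)}{w(z_N)} .
\]
On the real axis $\im(w'\bar w)=-1/\pi$. Since $z_N<0$, both numbers have positive imaginary part.\hfill$\square$

\section{Proof of Lemma~\ref{symb}\label{appB}}

On the dilated arc let $\mathbf R$ be the chord from $y$ to $x$, let $\rho=|\mathbf R|$, and let $H_j=H^1_j(\hat k\rho)$. The kernels of $S$, $D$, $D'$ and $N$ are, respectively,
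\[
\frac i4H_0,\quad\frac{i\hat k}4H_1\frac{\mathbf R\cdot\mathbf n_y}\rho,\quad-\frac{i\hat k}4H_1\frac{\mathbf R\cdot\mathbf n_x}\rho,\quad
\frac{i\hat k}4H_1\frac{\mathbf n_x\cdot\mathbf n_y}\rho-\frac{i\hat k^2}4H_2\frac{(\mathbf R\cdot\mathbf n_x)(\mathbf R\cdot\mathbf n_y)}{\rho^2}.
\]
By Taylor's formula,
\[
\rho=|\tau|(1-h^2\tau^2\mathsf c_1),\quad\mathbf n_x\cdot\mathbf n_y=1-h^2\tau^2\mathsf c_2,\quad
\mathbf R\cdot\mathbf n_x=-h\tau^2\mathsf c_3,\quad\mathbf R\cdot\mathbf n_y=h\tau^2\mathsf c_4 .
\]
The $\mathsf c_j$ are smooth functions of $(t,h\tau)$. At $(t_0,0)$ we have $\mathsf c_1=\kappa_0^2/24$ and $\mathsf c_3=\mathsf c_4=\kappa_0/2$.

\emph{Symbol estimates.} Write $H^1_j(z)=e^{iz}\mathsf h_j(z)$. Every $(z\partial_z)^\beta\mathsf h_j$ is $O(|z|^{-1/2}+|z|^{-\max(j,1/2)})$. For $|\tau|\le2\eta^{-2}$, the quantities $\rho/|\tau|-1$, $\mathbf n_x\cdot\mathbf n_y-1$ and $e^{i\hat k(\rho-|\tau|)}-1$ are $O(\eta^{-C}\tau^2)$. Each application of $\tau\partial_\tau$ or $h^{-1/2}\partial_x$ costs at most a factor $\eta^{-C}$. Since $h^2K$ is constant, the corrections to the straight-line kernels have the form $e^{iK|\tau|}E(x,\tau)$, where
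\[
|\partial_x^\alpha(\tau\partial_\tau)^\beta E|\lesssim\eta^{-C(1+\alpha+\beta)}h^{\alpha/2}\times
\begin{cases}K^{-1/2}|\tau|^{1/2}&\text{for }S_*,\\ |\tau|^{-1/2}&\text{for }D_*,D'_*,\\ K^{1/2}|\tau|^{-1/2}&\text{for }N_*.\end{cases}
\]
Take the Fourier transform on each half-line $\pm\tau>0$, splitting the integral at $|\tau|=(1+|\xi\mp K|)^{-1}$ and integrating the outer part by parts. The corrections to the symbols then lie in
\[
\Sigma(\eta^{-C}K^{-1/2}p^{-3/2}),\qquad\Sigma(\eta^{-C}p^{-1/2}),\qquad\Sigma(\eta^{-C}K^{1/2}p^{-1/2}),
\]
respectively. The straight-line symbols are $1/(2\Lambda)$, $0$ and $-\Lambda/2$, where $\Lambda=(\xi^2-\hat k^2)^{1/2}$. With $M=(p(K+p))^{1/2}$ we have $\Lambda^{\pm1}\in\Sigma(\eta^{-1/2}M^{\pm1})$ and $(Kp)^{1/2}\le M\lesssim K^{1/2}p$. Thus the symbols of $S_*$ and $N_*$ lie in $\Sigma(\eta^{-C}M^{-1})$ and $\Sigma(\eta^{-C}M)$, and their product is $-\frac14+O(\eta^{-C}p^{-1/2})$. The composition formula gives the assertions on $a_*$.

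\emph{Profiles.} It suffices to check \eqref{prof} for $p\le h^{-1/2}$, since otherwise it holds after increasing $C$. The two signs are treated alike; take $\xi$ near $K$ and put $z=\xi-\hat k$. Divide each operator by $(2K)^\gamma$. The half-line $\tau<0$ then contributes $O(\eta^{-C}K^{-1/2})$ to the correction, and the interval $0<\tau<h$ contributes $O(\eta^{-C}h^{1/2})$.

For $h\le\tau\le2\eta^{-2}$ use the leading Hankel asymptotics and
\[
\hat k\rho=\hat k\tau-\tau^3/12+O(h^{1/2}\eta^{-C}\tau^2).
\]
The normalized kernels of $S$, of $D$ and $D'$, and of $N$ become
\[
\frac{e^{i\pi/4}}{2\sqrt{\pi\tau}}\,e^{i\hat k\tau-i\tau^3/12}\quad\text{times}\quad1,\qquad-\frac{i\tau}2,\qquad-\frac i{2\tau}-\frac{\tau^2}4 .
\]
Each term has relative error $O(\eta^{-C}((K\tau)^{-1}+h^{1/2}\tau^2))$, as does the corresponding approximation of the straight-line kernel. The resulting errors have integral $O(h^{1/2}\eta^{-C})$. Also $\Lambda=\sqrt{2Kz}\,(1+O(p/K))$, which accounts for the straight-line terms on the whole half-line. The profiles are therefore the transforms of the displayed functions over $\tau>0$, with a finite part at $\tau=0$ in the last case.

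The classical representation~\cite{Re}
\[
\sigma(z)=\frac{e^{i\pi/4}}{2\sqrt\pi}\int_0^\infty\tau^{-1/2}e^{-iz\tau-i\tau^3/12}\,d\tau,\qquad\im z<0,
\]
identifies the first two profiles as $\sigma$ and $\sigma'/2$. The third is $\frac14\sigma''-\frac12F$, where $F'=\sigma$ and $F=z^{1/2}+o(1)$ as $\re z\to+\infty$. Airy's equation and the Airy asymptotics give $F=z\sigma-\nu$ and $\sigma''=2\nu+2z\sigma$. The third profile is thus $\nu$.\hfill$\square$

\section{Proof of equation~\eqref{shape}\label{appC}}

By \eqref{bend} and the Frenet formulas, $(X_\ell\mathbf t+Y_\ell\mathbf n)'=f_\ell\mathbf n$. Under the change of angle $\epsilon_\ell f_\ell$, the point $\mathbf r$ therefore moves with the compactly supported velocity $X_\ell\mathbf t+Y_\ell\mathbf n$, and the normal moves with velocity $-f_\ell\mathbf t$. The mixed derivatives of $\mathbf r$ and $\mathbf n$ vanish because $f_1f_2=0$.

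Let $U$ solve the Helmholtz equation near a point of the arc, and let $U_n$ be its normal derivative. With primes denoting derivatives along the arc,
\[
\nabla^2U(\mathbf t,\mathbf n)=U_n'+\kappa_hU',\qquad\nabla^2U(\mathbf n,\mathbf n)=-\hat k^2U-U''+\kappa_hU_n .
\]
The $\epsilon_\ell$-derivative of $U$ on the moving arc is $X_\ell U'+Y_\ell U_n$. That of $U_n$ is
\[
-f_\ell U'+X_\ell\nabla^2U(\mathbf t,\mathbf n)+Y_\ell\nabla^2U(\mathbf n,\mathbf n)=(X_\ell U_n)'-\mathcal L_\ell U .
\]
In other words, the Cauchy data vary by $\mathcal M_\ell$. Applying this in each variable of the Green function proves \eqref{shape} off the diagonal; the arclength element does not change.

All kernels in \eqref{shape} have the form $v_1\,\mathrm{f.p.}(x-y)^{-l}+v_2\ln|x-y|$ with smooth $v_1$ and $v_2$, because this class contains the entries of $\mathcal G$ and is preserved by differentiation and by multiplication by smooth functions. A distribution of this form is determined by its values off the diagonal. Hence \eqref{shape} holds as an identity of operators.\hfill$\square$

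\begin{thebibliography}{99}
\bibitem{AA} F.~Alouges and M.~Averseng. New preconditioners for the Laplace and Helmholtz integral equations on open curves: analytical framework and numerical results. \emph{Numer. Math.} 148 (2021), 255--292.
\bibitem{Av} M.~Averseng. Pseudo-differential analysis of the Helmholtz layer potentials on open curves. arXiv:1905.13604.
\bibitem{BH} A.~Bamberger and T.~Ha Duong. Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I). \emph{Math. Methods Appl. Sci.} 8 (1986), 405--435.
\bibitem{BHS} A.~Brown, P.~R. Halmos and A.~L. Shields. Ces\`aro operators. \emph{Acta Sci. Math. (Szeged)} 26 (1965), 125--137.
\bibitem{BL} O.~P. Bruno and S.~K. Lintner. Second-kind integral solvers for TE and TM problems of diffraction by open arcs. \emph{Radio Sci.} 47 (2012). arXiv:1204.3701.
\bibitem{CWH} S.~N. Chandler-Wilde and D.~P. Hewett. Wavenumber-explicit continuity and coercivity estimates in acoustic scattering by planar screens. arXiv:1407.6863.
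\bibitem{CWS} S.~N. Chandler-Wilde and S.~Sadeghi. Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates. arXiv:2601.19456.
\bibitem{Gal} J.~Galkowski. The quantum Sabine law for resonances in transmission problems. arXiv:1511.05091.
\bibitem{GMS} J.~Galkowski, P.~Marchand and E.~A. Spence. Eigenvalues of the truncated Helmholtz solution operator under strong trapping. arXiv:2101.02116.
\bibitem{HS} M.~Hager and J.~Sj\"ostrand. Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators. \emph{Math. Ann.} 342 (2008), 177--243.
\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.
\bibitem{LB} S.~K. Lintner and O.~P. Bruno. A generalized Calder\'on formula for open-arc diffraction problems: theoretical considerations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015). arXiv:1204.3699.
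\bibitem{MGSS} P.~Marchand, J.~Galkowski, A.~Spence and E.~A. Spence. Applying GMRES to the Helmholtz equation with strong trapping: how does the number of iterations depend on the frequency? arXiv:2102.05367.
\bibitem{NIST} F.~W.~J. Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
\bibitem{Re} W.~H. Reid. Integral representations for products of Airy functions. \emph{Z. Angew. Math. Phys.} 46 (1995), 159--170.
\bibitem{Sch} K.~Schwarzschild. Die Beugung und Polarisation des Lichts durch einen Spalt. I. \emph{Math. Ann.} 55 (1901), 177--247.
\bibitem{Si} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.
\bibitem{SW} E.~M. Stein and G.~Weiss. Fractional integrals on $n$-dimensional Euclidean space. \emph{J. Math. Mech.} 7 (1958), 503--514.
\bibitem{TZ} S.-H. Tang and M.~Zworski. From quasimodes to resonances. \emph{Math. Res. Lett.} 5 (1998), 261--272.
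\bibitem{TE} L.~N. Trefethen and M.~Embree. \emph{Spectra and Pseudospectra}. Princeton University Press, 2005.
\bibitem{XY} L.~Xu and T.~Yin. On the generalized Calder\'on formulas for closed- and open-surface elastic scattering problems. arXiv:2108.11121.
\end{thebibliography}

\end{document}
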